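# A Mass Limit for Rotating Stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dark compact object is identified as a black hole when it is too heavy to be a star. The proofs of an upper mass limit assume spherical symmetry, and with rotation the known limits come from numerical models. We prove a limit for rotating stars in full general relativity. Every stationary axisymmetric perfect fluid with $0\le p\le\rho$ satisfies $M\le C(H+\sqrt{\mathcal J})$, where $H$ is its half-height, $\mathcal J$ is its angular momentum counted without sign, and $C$ is a universal constant. The equation of state, rotation law, topology and equatorial radius are arbitrary. If matter of density at least $\rho_0$ fills a volume at least comparable to $H^3$, then $H$ can be replaced by $\rho_0^{-1/2}$. We do not evaluate the constant.

## I. Introduction

Most black holes are recognized by elimination. One weighs a dark object and shows that no star could be so heavy. The standard limit, reviewed by Horowitz and Teukolsky (1999), is that of Rhoades and Ruffini (1974),

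$$M_{\max}\simeq3.2M_\odot\left(\frac{4.6\times10^{14}\,{\rm g\,cm^{-3}}}{\rho_0}\right)^{1/2},\tag{1}$$

where $\rho_0$ is the density above which only causality is assumed. This limit has been refined many times (see Hartle 1978; Blaschke and Wojcik 2026), and Sun and Lattimer (2026) have recently addressed the gap in its variational derivation. These arguments use the equations of a static sphere, as does the mass-radius bound of Buchdahl (1959).

For rotating stars the evidence is numerical. Uniformly rotating causal models reach about $6.1M_\odot(2\times10^{14}\,{\rm g\,cm^{-3}}/\rho_0)^{1/2}$ (Friedman and Ipser 1987; Koranda, Stergioulas, and Friedman 1997). Differential rotation raises the maximum mass further (Baumgarte, Shapiro, and Shibata 2000). Uniformly rotating rings of fixed density appear to have no maximum mass at all (Ansorg, Kleinwächter, and Meinel 2003; Ansorg *et al.* 2004). So a general limit must involve the angular momentum.

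The closest rigorous results are geometric inequalities. Schoen and Yau (1983) bounded the thickness of a dense body, but not its width. Dain (2014) and Reiris (2014) bounded the angular momentum, and Reiris also the proper mass, in terms of measures of size that include the circumference. These results leave open whether a star could carry an arbitrarily large mass by spreading into a wide, thin, slowly turning disk or system of rings.

This article shows that it cannot. As far as we know, the result is the first proof of a mass limit in terms of density and angular momentum that places no restriction on the width of the star. Section II states it, and Sections III–VI prove it. We set $G=c=1$.

## II. The Maximum Mass with Rotation

### A. Rotating Stars

We use the standard quasi-isotropic coordinates,

$$ds^2=-N^2dt^2+R^2(d\phi-\omega\,dt)^2+e^{2\mu}(dx^2+dz^2),\qquad x\ge0 .\tag{2}$$

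For a spherical star these are isotropic coordinates. Write $\zeta=x+iz=re^{i\theta}$ with $|\theta|\le\pi/2$, and define

$$N=e^\nu,\quad W=NR=xB,\quad B=e^b,\quad U=b-\nu,\quad \alpha=\mu-U,\quad y=N/R.\tag{3}$$

By a *star* we mean a solution of Einstein's equations of this form with the following properties.

1. The functions $\nu,b,\alpha,\omega$ are axisymmetric on $\mathbb R^3$ with locally Lipschitz gradients, and $\alpha=0$ on the axis. Thus there are no horizons or struts.
2. At infinity $\nu=-M/r+O(r^{-2})$, $b$ and $\alpha$ are $O(r^{-2})$, and $\omega=O(r^{-3})$. These expansions may be differentiated twice.
3. The matter is a perfect fluid of compact support and bounded energy density $\rho$, with $0\le p\le\rho$. It moves on circles with any angular velocity $\Omega(x,z)$ for which $v=(\Omega-\omega)/y$ satisfies $|v|<1$.

Causal equations of state satisfy $p\le\rho$. We assume no other relation between $p$ and $\rho$, and no reflection symmetry, connectedness or stability.

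Let $H$ be the half-height of the star, so that the fluid lies in $|z|\le H$. With $\gamma^2=1/(1-v^2)$ and $dV$ the proper volume, set

$$dj=(\rho+p)\gamma^2vR\,dV,\qquad J=\int dj,\qquad \mathcal J=\int|dj| .$$

If $v$ has one sign, then $\mathcal J=|J|$. This is always so for uniform rotation (Hansen and Winicour 1975).

### B. The Limit

**Theorem 1.** *There is a universal constant $C$ such that every star satisfies*

$$M\le C\left(H+\sqrt{\mathcal J}\right).\tag{4}$$

**Theorem 2.** *For each $\Lambda>0$ there is a constant $C_\Lambda$ with the following property. If the region where $\rho\ge\rho_0$ has coordinate volume $2\pi\int x\,dx\,dz\ge H^3/\Lambda$, then*

$$M\le C_\Lambda\left(\rho_0^{-1/2}+\sqrt{\mathcal J}\right).\tag{5}$$

A sphere of dense matter satisfies the volume condition with $\Lambda=1$. So does an oblate spheroid of any flattening, or a ring of any radius with round cross section. A low-density envelope is allowed. The condition excludes bodies, such as long needles, whose dense matter is sparse compared with their height.

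In particular, if $\mathcal J/M^2\le(2C_\Lambda)^{-2}$, then $M\le2C_\Lambda\rho_0^{-1/2}$. This is a limit of the form (1), valid in a fixed range of spin.

Static stars show that the first term in (4) is needed. The second is needed for the numerical rings mentioned above. It is also needed in the limiting case of the disk of dust, which has $H=0$ and $M^2/J$ arbitrarily close to 1 (Bardeen and Wagoner 1971; Neugebauer and Meinel 1995).

The idea of the proof is simple. A virial inequality shows that $M^2$ must be balanced by a moment of the pressure or by a moment of the rotational energy. The second is small when $\mathcal J\ll M^2$, and the first is then small when $H\ll M$. The work lies in making these statements uniform over all widths and over arbitrarily strong concentrations of matter.

## III. Consequences of Einstein's Equations

### A. The Field Equations

All operators refer to the flat half-plane, with $dA=dx\,dz$, $\partial=\frac12(\partial_x-i\partial_z)$ and $\Delta_n=\Delta+(n-2)x^{-1}\partial_x$. Define

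$$P=8\pi e^{2\mu}p,\qquad D=8\pi e^{2\mu}(\rho+p)\gamma^2,\qquad T=Dv^2,$$

$$h=\frac{\nabla\omega}{2y},\qquad \sigma=\frac{W\nabla\omega}{y^2},\qquad k=2|h|^2+P+\tfrac12(D+T).$$

Note that $P\le D/2$, $P\le k$ and $|h|^2+T\le k$. Einstein's equations are (see, e.g., Bonazzola *et al.* 1993; Gourgoulhon 2010)

$$\Delta W=2PW,\qquad {\rm div}(W\nabla\nu)=Wk,\qquad{\rm div}\,\sigma=-2R^2Dv,\tag{6}$$

$$\Delta(\alpha+b)=-|\nabla\nu|^2+3|h|^2+P+T,\tag{7}$$

$$\partial^2W=2\,\partial(\alpha+b)\,\partial W-2W(\partial\nu)^2+2W(\partial\omega/2y)^2.\tag{8}$$

Equation (8) is the trace-free part in the meridional plane. It has no source because the pressure is isotropic. Substituting (3) gives

$$\Delta_4B=2PB,\qquad\Delta_4b=2P-|\nabla b|^2,\qquad\Delta_3\nu=k-\nabla b\cdot\nabla\nu,\tag{9}$$

$$\Delta\alpha+2\Delta_3U=-\left(|\nabla U|^2+|h|^2+D-P\right),\tag{10}$$

$$x\,\partial^2B=2\,\partial\alpha\,\partial W-2W(\partial U)^2+4x\,\partial U\,\partial B+2W(\partial\omega/2y)^2.\tag{11}$$

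By the maximum principle, $N\le1$ and $B\le1$. Put $\beta=1-B$ and $w=x\beta=x-W$.

### B. Mass Formulas

From now on we rescale lengths so that $M=1$. The symbol $\lesssim$ means "at most a universal constant times."

Integrating the second equation of (6), and $x$ times (10), gives the Komar formula and the formula of Brill (1959):

$$\int Wk\,dA=2,\qquad\int x\left(|\nabla U|^2+|h|^2+D-P\right)dA=4.\tag{12}$$

Also $\int x\Delta_4b\,dA=-\int b(0,z)\,dz\ge0$, so (9) gives $\int x|\nabla b|^2dA\le2\int xP\,dA$. Therefore

$$\int x\,\mathcal E\,dA\lesssim1,\qquad \mathcal E=|\nabla U|^2+|\nabla b|^2+|h|^2+D.\tag{13}$$

For any compactly supported Lipschitz function $\xi$, it follows that

$$\int\xi Wk\,dA=-\int W\nabla\nu\cdot\nabla\xi\,dA\lesssim\Big(\int x|\nabla\xi|^2dA\Big)^{1/2}.\tag{14}$$

Thus a set of small Newtonian capacity contains little Komar mass.

Suppose that Theorem 1 is false. Then there is a sequence of stars with

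$$M=1,\qquad H\to0,\qquad\mathcal J\to0 .$$

We work along this sequence until we reach a contradiction in Section VI. The quantities to be estimated are

$$\Pi_0=\int PW\,dA\le2,\qquad\Pi_1=\int rPW\,dA,\qquad\mathcal R=\int rW(|h|^2+T)\,dA .$$

### C. Local Estimates

For a source point $\zeta'=x'+iz'$, let $d=|\zeta-\zeta'|$ and $d_*=|\zeta+\bar\zeta'|$. Note that $d_*\ge\max(d,x+x')$. Let $G_2$ be the Dirichlet Green function of $\Delta$ in the half-plane, and let $G_3,G_4$ be the Green functions of $\Delta_3,\Delta_4$. We normalize each with respect to the measure $x'dA'$. Then $G_3$ is the Newtonian potential of a ring,

$$G_2=\frac{\ln(d_*/d)}{2\pi x'},\qquad G_4=\frac{\ln(d_*/d)}{2\pi x},$$

and

$$G_2\lesssim G_3\lesssim\frac{\ln(2d_*/d)}{d_*},\quad G_4\lesssim\frac{x'\ln(2d_*/d)}{d_*^2},\quad|\nabla G_2|+|\nabla G_3|\lesssim\frac1{d\,d_*},\quad|\nabla G_4|\lesssim\frac{x'}{d\,d_*^2}.\tag{15}$$

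The last bound gives $\int|\nabla G_4|\,dA\lesssim1$. Hence $\int|\nabla b|\,dA\lesssim1$, by (9) and (13). Equations (9) and (10) also give

$$|\Delta_3U|+|\Delta_3b|+|\Delta\alpha|\lesssim\mathcal E+|\nabla b|/x .$$

So $U$ and $b$ are $G_3$-potentials, and $\alpha$ is a $G_2$-potential, of signed measures with total variation $\lesssim1$. Similarly, $\beta$ is the $G_4$-potential of $2PW\,dA$.

Let $\lambda$ range over the powers of 2 with $\lambda\ge H^{3/4}$. Cover the annulus $\lambda/4<r<4\lambda$ by an equatorial sector $S_\lambda$, where $|\theta|<\pi/3$, and a polar region $C_\lambda$, where $|\theta|>\pi/6$. The polar region contains no fluid. All our estimates hold equally on fixed slight enlargements of these regions, and we use this without comment when introducing cutoffs.

Define

$$E_\lambda=\int_{S_\lambda}x\,\mathcal E\,dA,\qquad P_\lambda=\int\min(r/\lambda,\lambda/r)\,PW\,dA .$$

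Then $\sum E_\lambda\lesssim1$, $\sum P_\lambda\lesssim\Pi_0$ and $\lambda P_\lambda\le\Pi_1$.

Let $\|u\|_\lambda$ denote $\|u\|_{W^{1,3/2}}+\|\Delta u\|_{L^1}$, computed after rescaling $S_\lambda$ to unit size. On $S_\lambda$ we have $d_*\gtrsim\lambda$, so (15) gives

$$\|U\|_\lambda+\|b\|_\lambda+\|\alpha\|_\lambda\lesssim1/\lambda,\qquad\|\beta\|_\lambda\lesssim P_\lambda/\lambda .\tag{16}$$

The distance from $C_\lambda$ to the fluid is $\gtrsim\lambda$. There we have

$$\beta+\lambda|\nabla\beta|+\lambda^2|\nabla^2\beta|\lesssim P_\lambda/\lambda,\qquad\int_{C_\lambda}\left(|\alpha|+|\nu|+x|\nabla U|\right)dA\lesssim\lambda .\tag{17}$$

### D. A Cancellation Lemma

The field of a thin ring has a large energy, but its trace-free stress nearly cancels. The following lemma is a quantitative form of the cancellation found by Delort (1991) for vortex sheets. The symmetrized kernel is as in Schochet (1995).

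**Lemma 1.** *Let $F_1,F_2$ be Lipschitz functions supported in a fixed bounded subset of $\mathbb C$. Suppose that $|\bar\partial F_j|\le f_j+g_j$ with $f_j,g_j\ge0$ and $\|f_j\|_1+\|g_j\|_{3/2}\le A_j$. Let $0<\eta\le1$, and let $\varphi$ be supported where $|x|\lesssim1$ and $|z|\lesssim\eta$, with $|\varphi|+\eta|\nabla\varphi|\lesssim1$. Then*

$$\Big|\int\varphi F_1F_2\,dA\Big|\lesssim\|f_2\|_1\sup_{\mathbb D}\int_{\mathbb D}f_1\,dA+\eta^{1/3}A_1A_2,\tag{18}$$

*where $\mathbb D$ ranges over disks of radius $\sqrt\eta$.*

*Proof.* By Cauchy's formula, the integral is $\pi^{-2}$ times the integral of $\bar\partial F_1(a)\,\bar\partial F_2(a')$ against the kernel

$$\int\frac{\varphi\,dA}{(\zeta-a)(\zeta-a')}=\frac{\hat\varphi(a)-\hat\varphi(a')}{a-a'},\qquad\hat\varphi(a)=\int\frac{\varphi\,dA}{\zeta-a}.$$

Direct integration gives $|\hat\varphi|\lesssim\eta\ln(2/\eta)$. The two complex derivatives of $\hat\varphi$ are $-\pi\varphi$ and the principal value of $\int\varphi(\zeta-a)^{-2}dA$. The latter is bounded. For $|\zeta-a|<\eta$, subtract $\varphi(a)$ and use the gradient bound. The rest converges absolutely and uniformly, because the support has width $\lesssim\eta$.

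The kernel is therefore $\lesssim1$ everywhere, and $\lesssim\eta^{1/3}$ when $|a-a'|>\sqrt\eta$. For the remaining pairs, use $\int_{\mathbb D}g_j\,dA\lesssim\eta^{1/3}A_j$. ∎

We apply the lemma on the rescaled sector $S_\lambda$, after a cutoff, to the three products

$$\partial w\,\partial\alpha,\qquad x\,\partial B\,\partial U,\qquad x\,(B\,\partial U)\,\partial U .$$

By (6) and (9), ${\rm div}(B\nabla U)=B(2P-k)+(B\nu_x-2B_x)/x$. Thus for $F_1=\partial w/\lambda$, $\partial B$ or $B\,\partial U$, and $F_2=\partial\alpha$ or $\partial U$, we may take, up to constant factors,

$$f_1=Bk+|\nabla B||\nabla U|,\qquad f_2=\mathcal E .\tag{19}$$

All other terms, including those from the cutoff, are bounded in $L^{3/2}$ by (16) and form the $g_j$. In every case $A_j\lesssim1/\lambda$. For the first two products we may instead take $f_1=PB$, which gives $A_1\lesssim P_\lambda/\lambda$.

In particular, let $\varphi$ be supported in $S_\lambda$ with $|\varphi|+\lambda|\nabla\varphi|\lesssim1$. The case $\eta=1$ of the lemma gives

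$$\lambda\Big|\int\varphi\,\partial w\,\partial\alpha\,dA\Big|+\lambda\Big|\int\varphi\,x\,\partial B\,\partial U\,dA\Big|\lesssim P_\lambda,\qquad\lambda\Big|\int\varphi\,W(\partial U)^2dA\Big|\lesssim1 .\tag{20}$$

## IV. Support by Rotation

In this section we show that

$$\mathcal R\to0 .\tag{21}$$

### A. The Light Cones

Light sent along a circle around the axis has angular speed $\Omega_\pm=y\pm\omega$. These functions are familiar from the study of light rings (Cunha, Berti, and Herdeiro 2017). With $Lu=W^{-1}{\rm div}(W\nabla u)$, equations (6) give

$$L\ln y=4|h|^2+D(1+v^2),\qquad L\omega=2\nabla y\cdot\nabla\omega/y-2Dvy .$$

Hence

$$L\Omega_\pm=|\nabla\Omega_\pm|^2/y+Dy(1\mp v)^2\ge0 .\tag{22}$$

Where $W\Omega_\pm>1$, we have $\Omega_\pm>y$, because $Wy=N^2\le1$. There (22) gives $L\ln\Omega_\pm\ge0$, and also $L\ln W=2P\ge0$. Since $W\Omega_\pm$ has limits at most 1 on the axis and at infinity, the maximum principle shows that this set is empty. Thus

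$$y\le1/W,\qquad|\omega|\le(1-N^2)/W .\tag{23}$$

We also have the identities

$${\rm div}\,\sigma\,dA=-8\,dj,\qquad\sigma\cdot\nabla\omega=4W|h|^2,\qquad WT\,dA=4yv\,dj .\tag{24}$$

Testing the first against $\omega$ truncated at $\pm s$ gives

$$\int_{|\omega|\le s}W|h|^2dA\le2s\mathcal J .\tag{25}$$

### B. The Inner Region

Fix any $\lambda_0$, and let $\delta=H+\sqrt{\mathcal J}$. By (23)–(25), the integral of $W(|h|^2+T)$ over $\{W\ge\delta\}$ is at most $6\mathcal J/\delta$.

On the remaining set we use $|h|^2+T\le k$. There either $B<\sqrt\delta$ or $x<\sqrt\delta$. The first part contributes $\lesssim\sqrt\delta$, by (13). The second part, within $r<2\lambda_0$, is a tube whose capacity tends to zero, so (14) applies. Hence the contribution of $r<2\lambda_0$ to $\mathcal R$ tends to zero.

### C. The Outer Region

Take $\lambda\ge\lambda_0$, where $\lambda_0$ is a large universal power of 2. By (17), $\frac12\le B\le1$ on $C_\lambda$. We first show that

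$$|\nu|\lesssim1/\lambda,\qquad|\omega|\lesssim1/\lambda^2\qquad\text{on }C_\lambda .\tag{26}$$

In each vacuum half-space $\pm z>H$, define $Y$ by $Y_x=\sigma_z$ and $Y_z=-\sigma_x$, with $Y=0$ on the axis. Put $X=R^2$. Then $|\nabla Y|=2X|h|$, and

$$L\ln X=-|\nabla Y|^2/X^2,\qquad{\rm div}(WX^{-2}\nabla Y)=0 .$$

These are the equations of a harmonic map into the hyperbolic plane (see Weinstein 1990). They are invariant under the isometry $(X,Y)\mapsto(X,Y)/(X^2+Y^2)$, so $L\ln[X/(X^2+Y^2)]\le0$. Since $L\ln W=0$ in vacuum, it follows that

$$L(q-2\nu)\ge0,\qquad q=\ln(1+u^2),\qquad u=Y/X .$$

The function $q-2\nu$ is nonnegative and locally Lipschitz, so this inequality holds weakly across the axis.

Now $u_x=Y_x/X-2u(1/x+U_x)$. With $s=|u|/\sqrt{1+u^2}$, we find

$$q_x\le4s\sqrt{|h|^2+U_x^2}-4s^2/x\le x\,\mathcal E .$$

Integrate from the axis, where $q=0$. By (13) and (17), the mean of $q-2\nu$ over $C_\lambda\subset\mathbb R^3$ is $\lesssim1/\lambda$. A nonnegative subsolution of a uniformly elliptic equation in divergence form is locally bounded by a constant times its mean (Han and Lin 2011, Theorem 4.1). This proves the first part of (26).

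Next, $\omega$ solves ${\rm div}(B^3N^{-4}\nabla\omega)=0$ on $C_\lambda$ regarded as a region of $\mathbb R^5$. This equation is now known to be uniformly elliptic. By (23), $|\omega|\lesssim1/(\lambda x)$, which has root mean square $\lesssim\lambda^{-2}$ in five dimensions. The same theorem proves the second part of (26).

By (16), there is a radius $r_\lambda\in[\lambda,3\lambda/2]$ for which the integral of $|\nabla\nu|+|\nabla b|$ along the arc $r=r_\lambda$, $|\theta|\le\pi/4$, is $\lesssim1/\lambda$. The ends of this arc lie in $C_\lambda$. So $|\nu|+|b|\lesssim1/\lambda$ on the entire half-circle $r=r_\lambda$. By (23) and (26), $|\omega|\lesssim\lambda^{-2}$ there.

Let $\mathcal D_\lambda$ be the region $r_\lambda<r<r_{2\lambda}$. All its fluid lies in the sector $|\theta|<\pi/4$, and $W\gtrsim\lambda$ on the boundary of that sector. Hence (22), (23) and the maximum principle give $y+|\omega|\lesssim1/\lambda$ on this fluid.

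Let $s\lesssim\lambda^{-2}$ be the maximum of $|\omega|$ on the two bounding half-circles. Apply (25) where $|\omega|\le s$. For the rest, test (24) on $\mathcal D_\lambda$ against ${\rm sgn}(\omega)(|\omega|-s)_+$. The result is

$$\lambda\int_{\mathcal D_\lambda}W(|h|^2+T)\,dA\lesssim\frac{\mathcal J}{\lambda}+\int_{\mathcal D_\lambda}|dj| .$$

The sum over $\lambda\ge\lambda_0$ is $\lesssim\mathcal J$. This completes the proof of (21).

## V. A Virial Inequality

The usual virial identities (Bonazzola 1973; Gourgoulhon and Bonazzola 1994) can be dominated by a small dense core. We need a version with one more power of $r$, in which the square of the total mass appears.

Let the subscript $\tau$ denote the component along $r^{-1}\partial_\theta$. Define

$$\bar\alpha(r)=\int\alpha\cos\theta\,d\theta,\qquad\bar B(r)=\int B\cos\theta\,d\theta,\qquad\Theta=r^3\left(\bar\alpha'-\bar\alpha/r+2\bar B'\right).$$

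Multiply (11) by $2e^{2i\theta}$ and take the real part:

$$\alpha_r\cos\theta+\alpha_\tau\sin\theta=\frac x2\Big(B_{rr}-\frac{B_r}r-\frac{B_{\theta\theta}}{r^2}\Big)+W(U_r^2-U_\tau^2-h_r^2+h_\tau^2)+Z,$$

where

$$Z=4\,{\rm Re}\left[e^{2i\theta}(\partial\alpha\,\partial w-2x\,\partial U\,\partial B)\right].$$

Integrate over $\theta$. The left side gives $\bar\alpha'-\bar\alpha/r$, because $\alpha$ vanishes on the axis. The first equation of (9) gives

$$r^{-2}\int B_{\theta\theta}\cos\theta\,d\theta=\bar B''+3\bar B'/r-2\int PB\cos\theta\,d\theta ,$$

so the first term on the right integrates to $-2\bar B'+\int PW\,d\theta$. Therefore

$$\Theta=r^3\int\left[W(U_r^2-U_\tau^2-h_r^2+h_\tau^2+P)+Z\right]d\theta .\tag{27}$$

The asymptotic conditions show that $\Theta\to2M^2=2$ as $r\to\infty$.

Next, (6) implies $x\Delta_3U={\rm div}(x\nabla B+x\beta\nabla U)-Wk$. Inserting this in (10) and using $x\ge W$, we obtain

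$$x\Delta\alpha+2\,{\rm div}(x\nabla B+x\beta\nabla U)\le W\left(-|\nabla U|^2+3|h|^2+3P+T\right).$$

Multiply by $r$ and integrate over $\theta$. The left side becomes $(\Theta/r)'+2I'$, where $I=r\int x\beta U_r\,d\theta$. Since $\Theta'=\Theta/r+r(\Theta/r)'$, equation (27) gives

$$\Theta'\le r^2\int\left[W(-2U_\tau^2+4|h|^2+4P+T)+Z\right]d\theta-2rI' .\tag{28}$$

Let $\chi(r)$ be a smooth cutoff that rises from 0 at $r=H^{2/3}$ to 1 at $r=2H^{2/3}$, and put

$$\mathcal A=\int\chi\,rW\,U_\tau^2\,dA .$$

Integrate $(\chi\Theta)'$ using (27) and (28). The terms containing $\chi'W$ are $\lesssim H^{2/3}$ by (13), and $rI\to0$ at infinity. Thus

$$2+2\mathcal A\le4\mathcal R+4\Pi_1+O(H^{2/3})+\int(\chi r+\chi'r^2)Z\,dA+2\int(\chi r)'x\beta U_r\,dA .$$

Split the last two integrals by a partition of unity subordinate to the regions $S_\lambda$ and $C_\lambda$. Each piece is $\lesssim P_\lambda$, for the following reasons.

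- On $S_\lambda$, use (20) for $Z$. For the last integral, use (16), Hölder's inequality and the embedding $W^{1,3/2}\subset L^3$.
- On $C_\lambda$, use (17). In the term $\partial\alpha\,\partial w$, first integrate by parts to move the derivative off $\alpha$. There is no boundary term on the axis.

Summing over $\lambda$, we arrive at

$$2+2\mathcal A\le4\mathcal R+4\Pi_1+O\big(\Pi_0+H^{2/3}\big).\tag{29}$$

## VI. Support by Pressure

### A. Vertical Balance

A thin star has little weight with which to confine its pressure. To express this, take the real part of (11) and eliminate $B_{zz}$ using (9):

$$PW=(xB_x-\alpha)_x+4\,{\rm Re}\left[\partial\alpha\,\partial w-2x\,\partial U\,\partial B+W(\partial U)^2\right]-W(h_x^2-h_z^2).\tag{30}$$

For $\lambda\ge\sqrt H$, put $\eta=H/\lambda\le\sqrt H$, and test (30) against

$$\varphi=\chi_0(x/\lambda)\,\psi'(z/H).$$

Here $\chi_0\ge0$ is supported in $(\frac12,2)$ and generates a dyadic partition of unity. The function $\psi$ is smooth and supported in $(-3,3)$, with $\psi'=1$ on $[-1,1]$. The left side gives $\int\chi_0PW\,dA$, since $P=0$ for $|z|>H$.

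In the first term on the right, move all $x$ derivatives onto $\varphi$, and then integrate by parts once in $z$. By (16) and Hölder's inequality, the result is

$$\lesssim\eta\int_{S_\lambda\cap\{|z|<3H\}}(|\nabla B|+|\nabla\alpha|)\,dA\lesssim\eta^{4/3}.$$

For the products in brackets we use Lemma 1 with (19). Define

$$\kappa=\sup\;\lambda\int_{\mathbb D}\left(Bk+|\nabla B||\nabla U|\right)dA,$$

where the supremum is over all $\lambda\ge\sqrt H$ and all disks $\mathbb D$ of radius $\lambda\sqrt\eta$ that meet $S_\lambda$. Since $\lambda\eta=H\le1$, we obtain

$$\lambda\int\chi_0PW\,dA\lesssim\kappa E_\lambda+\eta^{1/3}+\lambda\int_{S_\lambda}W|h|^2dA .$$

Sum over $\lambda$. The fluid not covered has $r\lesssim\sqrt H$ and contributes $\lesssim\sqrt H$ to $\Pi_1$. Hence

$$\Pi_1\lesssim\kappa+\mathcal R+H^{1/6}.\tag{31}$$

By (13), $\kappa\lesssim1$. So (21) and (31) give $\Pi_1\lesssim1$, and then (29) gives $\mathcal A\lesssim1$.

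### B. The Mass Cannot Concentrate on a Ring

We now use these bounds to show that $\kappa\to0$. First,

$$|\nabla U|^2=2U_\tau^2+4\,{\rm Re}[e^{2i\theta}(\partial U)^2].$$

The bound on $\mathcal A$ and the last part of (20) therefore give $\lambda\int_{S_\lambda}W|\nabla U|^2dA\lesssim1$.

For a cutoff $\xi$ and a constant $c\in[0,1]$, we have $|B-c|\le1$. Integration by parts then yields

$$\int\xi^2|\nabla B|^2dA\lesssim\int\xi^2|\Delta B|\,dA+\int|\nabla\xi|^2|B-c|\,dA .\tag{32}$$

With $c=1$, this and (16) give $\lambda^2\int_{S_\lambda}|\nabla B|^2dA\lesssim\lambda P_\lambda\le\Pi_1\lesssim1$. Since $W\nabla\nu=x\nabla B-W\nabla U$, we conclude that

$$\int_{S_\lambda}W^2|\nabla\nu|^2dA\lesssim1 .\tag{33}$$

Let $\mathbb D$ be one of the disks in the definition of $\kappa$, with radius $\ell=\lambda\sqrt\eta$. Let $\mathbb D'$ be the concentric disk of radius $\lambda\eta^{1/4}$. Choose a logarithmic cutoff $\xi$ that equals 1 on $\mathbb D'$ and vanishes at a small fixed multiple of $\lambda$ from its center. It satisfies $\int|\nabla\xi|^2dA\lesssim1/\ln(1/\eta)$. The equality in (14), together with (33), gives

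$$\int_{\mathbb D'}Wk\,dA\lesssim[\ln(1/\eta)]^{-1/2}.\tag{34}$$

This controls the first term in $\kappa$.

For the second term, apply (32) on the doubled disk $2\mathbb D$, with $c$ the mean of $B$ there. Poincaré's inequality and the bound $|\Delta B|\lesssim PB+|\nabla B|/\lambda$ give

$$\int_{\mathbb D}|\nabla B|^2dA\lesssim\int_{2\mathbb D}PB\,dA+\frac1\ell\int_{2\mathbb D}|\nabla B|\,dA .$$

By (15), $|\nabla B|\lesssim\lambda^{-1}\int d^{-1}PW\,dA'$ on $2\mathbb D$. Separating the sources inside and outside $\mathbb D'$, we find

$$\lambda\int_{\mathbb D}|\nabla B|^2dA\lesssim\int_{\mathbb D'}Wk\,dA+\eta^{1/4}.$$

Finally, $\lambda\int_{S_\lambda}|\nabla U|^2dA\lesssim1$ by (13). The Cauchy–Schwarz inequality, (34) and $\eta\le\sqrt H$ now give

$$\kappa\lesssim[\ln(1/H)]^{-1/4}\to0 .$$

### C. Proof of the Theorems

By (21) and (31), $\Pi_1\to0$. A ball of radius $\epsilon$ has capacity $\epsilon$, so (14) gives

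$$\Pi_0\lesssim\sqrt\epsilon+\Pi_1/\epsilon$$

for every $\epsilon>0$. Hence $\Pi_0\to0$ as well. The right side of (29) thus tends to zero, while the left side is at least 2. This contradiction proves Theorem 1.

For Theorem 2, consider any star satisfying its hypothesis, again with $M=1$. If $\sqrt{\mathcal J}\ge1/(2C)$, we are done. Otherwise Theorem 1 gives $H\ge1/(2C)$. The set $\mathcal S$ where $\rho\ge\rho_0$ then has coordinate volume $\mathcal V\ge(2C)^{-3}/\Lambda$.

By Section III C, $|\mu|\le|\alpha|+|U|$ is bounded by the Newtonian potential of a positive measure of total mass $\lesssim1$. Therefore $\int_{\mathcal S}|\mu|\,d^3x\lesssim\mathcal V^{2/3}$. Since $D-P\ge8\pi e^{2\mu}\rho$, Brill's formula (12) and Jensen's inequality give

$$1\ge\rho_0\int_{\mathcal S}e^{2\mu}d^3x\ge\rho_0\,\mathcal V\exp\left(-C'\mathcal V^{-1/3}\right),$$

with $C'$ universal. The right side increases with $\mathcal V$, so $\rho_0$ is bounded above by a constant depending only on $\Lambda$. Restoring $M$ gives (5). ∎

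## VII. Conclusion

Flattening alone cannot hold up a heavy star. A fluid body whose mass greatly exceeds its height must have an angular momentum at least of order $M^2$, whatever its equation of state or rotation law. For bodies that are not needle-like, this extends the mass limit of Rhoades and Ruffini to rotating equilibria, up to the value of the coefficient.

The result has two limitations. First, although every estimate in the proof is quantitative, the constants would be very large and we have not computed them. Equation (5) therefore does not improve the numerical limits for the families of models where those apply. Second, we have not removed the volume condition from Theorem 2.

The known disks and rings of arbitrarily large mass at fixed density suggest that the true threshold is the Kerr bound. It would be interesting to know whether a mass limit holds for every fixed value of $\mathcal J/M^2$ below 1.
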